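\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amscd,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\newcommand{\fpt}{\mathrm{fpt}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\coef}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[The $F$-pure threshold and the Hasse invariant]{The $F$-pure threshold and the Hasse invariant of a Calabi-Yau hypersurface}
\author{Claude}
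\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bhatt and Singh on the $F$-pure threshold of a Calabi-Yau hypersurface. The order of vanishing of the Hasse invariant is read off from the multinomial theorem, with no restriction on the characteristic.
\end{abstract}
\maketitle

\section{Introduction}

The $F$-pure threshold~\cite{TW,MTW} measures singularities in prime characteristic, much as the log canonical threshold does over the complex numbers. Bhatt and Singh~\cite{BS} expressed the threshold of the cone over a smooth Calabi-Yau hypersurface in terms of the Hasse invariant. We give an elementary proof of their theorem, in the following sharper form.

\begin{theorem}
\label{thm:intro}
Let $K$ be a field of characteristic $p>0$, and let $f\in K[x_0,\dots,x_n]$ be a form of degree $n+1$ defining a smooth hypersurface $X\subset\PP^n$. Let $h$ be the order of vanishing of the Hasse invariant on the versal deformation space of $X\subset\PP^n$. Then $0\le h\le\dim X$, and if $p\ge n-1$, then
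\[
\fpt(f)\ =\ 1-\frac{h}{p}\,.
\]
\end{theorem}

This contains~\cite[Theorem~1.1]{BS}, where $p>n+1$, and where the integer $h$ in the formula is identified with the order of vanishing when $p\ge n^2-n-1$.

That identification is the long part of the known proofs. Bhatt and Singh translate both numbers into statements about Frobenius maps to thickenings: of $X$ in $\PP^n$ for one, and of $X$ in the universal family for the other. They compare the cohomology of the two systems of thickenings, and then apply an injectivity theorem for Frobenius on local cohomology in negative degrees, which is the source of the quadratic bound on $p$. M\"uller~\cite{Muller} follows this plan in the quasi-homogeneous setting, working with local cohomology throughout. For plane cubics there are more elementary proofs, by M\"uller~\cite[Section~4]{Muller} and by Pagi~\cite{Pagi}.

We replace all of these steps by one expansion. The Hasse invariant of a form $g$ is the coefficient of $(x_0\cdots x_n)^{p-1}$ in $g^{p-1}$. Its Taylor coefficients of order $j$ at $g=f$ are, up to nonzero scalars, the coefficients of $f^{p-1-j}$ modulo $(x_0^p,\dots,x_n^p)$. So it vanishes to order $p-k$, where $f^k$ is the first power of $f$ in that ideal.

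The coefficient formula for the Hasse invariant is classical; see~\cite[Section~2.3]{Katz} and \cite[Proposition~IV.4.21]{Hartshorne}. Adolphson and Sperber~\cite{AS} study the differential equations that such coefficients satisfy. The case $j=1$ of our computation appears in work of Takamatsu and Yoshikawa~\cite[Section~3.2]{TY}, where it serves to detect the singular points of the Hasse divisor. We know of no earlier proof of Theorem~\ref{thm:intro} by expansion to all orders.

The rest of the argument, which bounds $h$ and passes from $p$ to its powers, is a shortened version of the one in~\cite{BS}. In particular, the idea of differentiating the relation $f^k\in\frakm^{[q]}$ is taken from there; see also~\cite{Fedder87, HNWZ}. We use no result of these papers. The only outside facts we need are the Jacobian criterion, the Hilbert series of a complete intersection, and the \v Cech cohomology of projective space.

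\section{The $F$-pure threshold}

Throughout, $K$ is a field of characteristic $p>0$, and $R=K[x_0,\dots,x_n]$ with $n\ge1$. The letter $q$ stands for a power $p^e$ with $e\ge1$, and $\frakm^{[q]}=(x_0^q,\dots,x_n^q)$. We fix a nonzero form $f\in R$ of degree $n+1$, and set $X=\Proj R/fR$.

\begin{definition}
Let $\mu_f(q)$ be the least $k\in\NN$ with $f^k\in\frakm^{[q]}$; thus $1\le\mu_f(q)\le q$. The \emph{$F$-pure threshold} of $f$ is
\[
\fpt(f)\ :=\ \lim_{q\rightarrow\infty}\frac{\mu_f(q)}{q}\,.
\]
\end{definition}

The terms of $g^p$ are the $p$-th powers of the terms of $g$, so $g\in\frakm^{[q]}$ if and only if $g^p\in\frakm^{[pq]}$. Applied to $f^{\mu_f(q)-1}$ and $f^{\mu_f(q)}$, this gives
\begin{equation}
\label{eqn:mu}
p\mu_f(q)-p\ <\ \mu_f(pq)\ \le\ p\mu_f(q)\,.
\end{equation}
In particular, $\mu_f(q)/q$ is non-increasing, and the limit exists.

\section{Preliminary results}

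Set $\xx=x_0\cdots x_n$. For a polynomial $g$ in $x_0,\dots,x_n$ over any ring, write
\[
\coef{g}{q}\ :=\ \text{the coefficient of $\xx^{q-1}$ in $g$}\,.
\]
Both halves of the main theorem rest on the following test.

\begin{lemma}
\label{lemma:test}
Let $0\le j\le q-1$. Then $f^{q-1-j}\notin\frakm^{[q]}$ if and only if $\coef{f^{q-1-j}w}{q}\neq0$ for some monomial $w$ of degree $(n+1)j$.
\end{lemma}

\begin{proof}
A polynomial lies outside $\frakm^{[q]}$ exactly when it has a nonzero term whose monomial divides $\xx^{q-1}$. For $f^{q-1-j}$, such a monomial is $\xx^{q-1}/w$ with $\deg w=(n+1)j$, and its coefficient is $\coef{f^{q-1-j}w}{q}$.
\end{proof}

Smoothness enters only through the next lemma; compare~\cite[Lemma~3.3]{BS}.

\begin{lemma}
\label{lemma:bound}
If $X$ is smooth and $p$ does not divide $\mu_f(q)$, then $q-\mu_f(q)\le n-1$.
\end{lemma}

\begin{proof}
Extending $K$ does not change $\mu_f(q)$, so assume that $K$ is algebraically closed. The partial derivatives of $f$ have no common zero on $X$. As $\dim X=n-1$, neither do $n$ general linear combinations $g_1,\dots,g_n$ of them. Hence $I=(f,g_1,\dots,g_n)$ is a complete intersection, and $R/I$ has Hilbert series
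\[
(1+t+\dots+t^n)(1+t+\dots+t^{n-1})^n\,.
\]
This is a polynomial of degree $n^2$, so $I$ contains all forms of degree greater than $n^2$.

Set $k=\mu_f(q)$. Partial derivatives preserve $\frakm^{[q]}$, and $k\neq0$ in $K$, so $f^k\in\frakm^{[q]}$ implies that $f^{k-1}I\subseteq\frakm^{[q]}$. On the other hand, Lemma~\ref{lemma:test} provides a monomial $w$ of degree $(n+1)(q-k)$ with $f^{k-1}w\notin\frakm^{[q]}$. Then $w\notin I$, so $(n+1)(q-k)\le n^2$, and $q-k<n$.
\end{proof}

\section{Calabi-Yau hypersurfaces}

Theorem~\ref{thm:intro} is contained in the following statement. It also contains~\cite[Theorem~4.1]{BS}, since the hypothesis there, that the partial derivatives of $f$ have no common zero in $\PP^n$, implies that $X$ is smooth. The terms in (4) are recalled below.

\begin{theorem}
\label{thm:main}
Suppose $X$ is smooth, and set $h=p-\mu_f(p)$. Then:
\begin{enumerate}[\quad\rm(1)]
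\item $0\le h\le n-1$.
\item If $q\ge n-1$, then $\mu_f(pq)=p\mu_f(q)$.
\item If $p\ge n-1$, then $\displaystyle\fpt(f)=1-\frac{h}{p}$ \ and \ $\displaystyle 1+\sum_{e\ge1}\mu_f(p^e)z^e=\frac{1-hz}{1-pz}$\,.
\item For every $p$, the Hasse invariant vanishes to order exactly $h$ on the versal deformation space of $X\subset\PP^n$.
\end{enumerate}
\end{theorem}

\begin{example}
The hypothesis on $p$ in (3) cannot be omitted. Take $p=2$ and $n=4$. The Fermat quintic $f=x_0^5+\dots+x_4^5$ defines a smooth hypersurface, and $f\in\frakm^{[4]}$. Thus $h=1$, whereas $\fpt(f)\le1/4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)--(3)]
If $h\neq0$, then $1\le\mu_f(p)<p$, so (1) follows from Lemma~\ref{lemma:bound}.

For (2), first suppose that $h\ge1$. If $\mu_f(pq)\neq p\mu_f(q)$, then~\eqref{eqn:mu} shows that $\mu_f(pq)$ is prime to $p$, and that $\mu_f(pq)<p\mu_f(q)\le q\mu_f(p)\le pq-q$. Lemma~\ref{lemma:bound} now gives
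\[
q\ <\ pq-\mu_f(pq)\ \le\ n-1\,,
\]
contrary to the hypothesis.

The case $h=0$ is the familiar computation associated with Fedder's criterion~\cite{Fedder83}. For degree reasons, $f^{q-1}\equiv c_q\xx^{q-1}$ modulo $\frakm^{[q]}$ for some $c_q\in K$; and $c_p\neq0$ since $h=0$. As $\xx^{pq-p}\frakm^{[p]}\subseteq\frakm^{[pq]}$, we have
\[
f^{pq-1}\ =\ (f^{q-1})^pf^{p-1}\ \equiv\ c_q^p\,\xx^{pq-p}f^{p-1}\ \equiv\ c_q^p\,c_p\,\xx^{pq-1}\pmod{\frakm^{[pq]}}\,.
\]
By induction, $c_q\neq0$ for all $q$, which is to say that $\mu_f(q)=q$. This proves (2).

If $p\ge n-1$, then (2) gives $\mu_f(p^e)=(p-h)p^{e-1}$ for all $e\ge1$, and hence (3).
\end{proof}

\subsection*{The Hasse invariant}

Let $A$ be a noetherian domain containing $K$. Let $g\in A[x_0,\dots,x_n]$ be a form of degree $n+1$, one of whose coefficients is a unit, and let $Y\subset\PP^n_A$ be the family of hypersurfaces that it defines. Set $\omega=H^{n-1}(Y,\calO_Y)$; in the degenerate case $n=1$, take the quotient of this module by the constants $A$. As we see below, $\omega$ is free of rank one. The Frobenius map $F$ of $\calO_Y$ acts $p$-linearly on $\omega$.

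\begin{definition}
Choose a generator $\eta$ of $\omega$. The \emph{Hasse invariant} of $Y$ is the element $a\in A$ with $F(\eta)=a\eta$; it is well defined up to a unit.
\end{definition}

The linearization $F^*\omega\to\omega$ of $F$ is pullback along the relative Frobenius of $Y$ over $A$, so this agrees with~\cite[Definition~4.3]{BS}. We include the proof of the classical formula.

\begin{lemma}
\label{lemma:hasse}
The Hasse invariant of $Y$ is $\coef{g^{p-1}}{p}$.
\end{lemma}

\begin{proof}
On $\PP^n_A$ there is a commutative diagram of abelian sheaves, with exact rows,
\[
\CD
0@>>>\calO(-n-1)@>g>>\calO@>>>\calO_Y@>>>0\phantom{\,.}\\
@. @VVg^{p-1}FV @VVFV @VVFV\\
0@>>>\calO(-n-1)@>g>>\calO@>>>\calO_Y@>>>0\,.
\endCD
\]
The connecting map identifies $\omega$ with $H^n(\PP^n_A,\calO(-n-1))$, and $F$ with $g^{p-1}F$. This module is free on the \v Cech class $[1/\xx]$, and all other Laurent monomials of degree $-n-1$ are coboundaries~\cite[Theorem~III.5.1 and its proof]{Hartshorne}. The image of $[1/\xx]$ is therefore
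\[
\big[g^{p-1}/\xx^p\big]\ =\ \coef{g^{p-1}}{p}\,\big[1/\xx\big]\,.\qedhere
\]
\end{proof}

\subsection*{The universal family}

Let $\Hyp_{n+1}$ be the projective space of hypersurfaces of degree $n+1$ in $\PP^n$. As in~\cite[Section~4]{BS}, the deformations of $X\subset\PP^n$ are the embedded ones, and the versal deformation is the germ at $[X]$ of the universal family over $\Hyp_{n+1}$.

Apply Lemma~\ref{lemma:hasse} on the standard affine charts of $\Hyp_{n+1}$. It shows that the Hasse invariant of the universal family is given by
\[
H(g)\ :=\ \coef{g^{p-1}}{p}\,,
\]
a homogeneous polynomial of degree $p-1$ in the coefficients of $g$. By homogeneity, its order of vanishing at $[X]$ can be computed at the point $f$ of the affine space of forms. So if $m_1,\dots,m_N$ are the monomials of degree $n+1$, then $\ord_{[X]}H$ is the least degree of a nonzero term of
\[
H(f+t_1m_1+\dots+t_Nm_N)\ \in\ K[t_1,\dots,t_N]\,.
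\]

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(4)]
Let $j=a_1+\dots+a_N\le p-1$. By the multinomial theorem, the coefficient of $t_1^{a_1}\cdots t_N^{a_N}$ in this polynomial is
\[
\frac{(p-1)!}{(p-1-j)!\,a_1!\cdots a_N!}\ \big\langle f^{p-1-j}\,m_1^{a_1}\cdots m_N^{a_N}\big\rangle_p\,.
\]
The first factor is nonzero in $K$. For fixed $j$, the products $m_1^{a_1}\cdots m_N^{a_N}$ run over all monomials of degree $(n+1)j$. By Lemma~\ref{lemma:test}, there is thus a nonzero term of degree $j$ if and only if $f^{p-1-j}\notin\frakm^{[p]}$. The least such $j$ is $p-\mu_f(p)=h$.
\end{proof}

\begin{remark}
The proof of (4) does not use smoothness: the equality
\[
\ord_{[X]}H\ =\ p-\mu_f(p)
\]
holds for every hypersurface of degree $n+1$ in $\PP^n$, in every prime characteristic. For smooth $X$, combining it with (1) gives $\ord_{[X]}H\le n-1$. This bound is due to Deuring and Igusa~\cite{Igusa} for elliptic curves, and to Ogus~\cite{Ogus} for $p\ge n$; it is recovered in~\cite{BS} for $p\ge n^2-n-1$.
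\end{remark}

\begin{remark}
We used that each monomial of degree $(n+1)j$ is a product of $j$ monomials of degree $n+1$. The same fact, phrased as the surjectivity of a map of symmetric powers, underlies the comparison of thickenings in~\cite[Lemma~4.8]{BS}. Its analogue can fail for other gradings, and we make no claim about the quasi-homogeneous case considered in~\cite{Muller}.
\end{remark}

\begin{thebibliography}{HNWZ}

\bibitem[AS]{AS}
A.~Adolphson and S.~Sperber, \emph{$A$-hypergeometric series and the Hasse-Witt matrix of a hypersurface}, arXiv:1601.05127.

\bibitem[BS]{BS}
B.~Bhatt and A.~K.~Singh, \emph{The $F$-pure threshold of a Calabi-Yau hypersurface}, Math. Ann. \textbf{362} (2015), 551--567. Statements are numbered here as in arXiv:1307.1171.

\bibitem[Fe1]{Fedder83}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

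\bibitem[Fe2]{Fedder87}
R.~Fedder, \emph{$F$-purity and rational singularity in graded complete intersection rings}, Trans. Amer. Math. Soc. \textbf{301} (1987), 47--62.

\bibitem[Ha]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, New York, 1977.

\bibitem[HNWZ]{HNWZ}
D.~J.~Hern\'andez, L.~N\'u\~nez-Betancourt, E.~E.~Witt, and W.~Zhang, \emph{$F$-pure thresholds of homogeneous polynomials}, Michigan Math. J. \textbf{65} (2016), 57--87.

\bibitem[Ig]{Igusa}
J.~Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

\bibitem[Ka]{Katz}
N.~M.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[M\"u]{Muller}
S.~M\"uller, \emph{The $F$-pure threshold of quasi-homogeneous polynomials}, J. Pure Appl. Algebra \textbf{222} (2018), 75--96; arXiv:1601.08086.

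\bibitem[MTW]{MTW}
M.~Musta\c t\u a, S.~Takagi, and K.-i.~Watanabe, \emph{$F$-thresholds and Bernstein-Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 341--364.

\bibitem[Og]{Ogus}
A.~Ogus, \emph{On the Hasse locus of a Calabi-Yau family}, Math. Res. Lett. \textbf{8} (2001), 35--41.

\bibitem[Pa]{Pagi}
G.~Pagi, \emph{An elementary computation of the $F$-pure threshold of an elliptic curve}, arXiv:1706.07309.

\bibitem[TW]{TW}
S.~Takagi and K.-i.~Watanabe, \emph{On $F$-pure thresholds}, J. Algebra \textbf{282} (2004), 278--297.

\bibitem[TY]{TY}
T.~Takamatsu and S.~Yoshikawa, \emph{An explicit formula for the Artin invariant of smooth K3 hypersurfaces}, arXiv:2605.06252.

\end{thebibliography}

\end{document}
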